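\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\vac}{|0\rangle}
\newcommand{\la}{{}_{\lambda}\,}

\title[The $\cN=4$ SUSY $W_\infty$-algebra]{Existence and uniqueness\\ of the small $\cN=4$ supersymmetric $W_\infty$-algebra}
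\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the small $\cN=4$ $W_\infty$-algebra, which has one short multiplet of generators in each degree $p\geq2$, exists for every central charge and depends on no other parameter. This was conjectured by Bonetti--Meneghelli and by Gaberdiel--Li. The reason is that supersymmetry determines the whole algebra from the $\lambda$-bracket of its cubic generator with itself.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Universal $W_\infty$-algebras are vertex algebras with infinitely many generators, whose quotients account for entire series of $W$-algebras. Their usefulness rests on uniqueness theorems, which say that the spectrum of the generators fixes all $\lambda$-brackets up to a few parameters. For the algebra of type $W(2,3,4,\dots)$, such a statement was predicted in physics, see e.g. \cite{GG}, and proved by Linshaw \cite{Lin}. The $\cN=2$ supersymmetric (SUSY) case was treated recently by Creutzig, Kovalchuk, Linshaw, Song and Suh \cite{CKLSS}. Both algebras have two parameters.

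The $\cN=4$ case comes from four-dimensional gauge theory. Beem, Lemos, Liendo, Peelaers, Rastelli and van Rees \cite{BLLPRR} attached to the $\mathfrak{su}(N)$ super Yang--Mills theory a vertex algebra $V_N$ containing the small $\cN=4$ superconformal algebra with central charge $c=3-3N^2$. They conjectured that it is strongly generated by short multiplets of degrees $2,3,\dots,N$. Related algebras were obtained from reflection groups \cite{BMR} and from Hilbert schemes \cite{AKM}. For large $N$, the spectrum of $V_N$ was computed by Costello and Gaiotto \cite{CG}, and its BRST construction was extended to complex $N$ by Zeng \cite{Zeng}.

Bonetti and Meneghelli \cite{BM}, and independently Gaberdiel and Li \cite{GL}, started instead from the spectrum alone, with one short multiplet in each degree $p\geq2$. They solved the Jacobi identities for the first few multiplets and found that only $c$ remains free. This led to the conjecture that there is a unique such algebra for each generic $c$, called $\WW^{\rm s,s}_\infty$ in \cite{BM}. The large $N$ constructions supply a candidate for it, but do not address uniqueness, which involves infinitely many Jacobi identities and, to our knowledge, has remained open. The purpose of this paper is to prove the conjecture. Our main results are the following (Theorems \ref{thm:existence} and \ref{thm:uniqueness}, Corollary \ref{cor:SYM}):
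\begin{itemize}
\item For every $c\in\CC$, there is an $\cN=4$ vertex algebra $\WW_c$ which is freely generated by one short multiplet in each degree $p\geq 2$. It has an explicit finite presentation.
\item Let $V$ be an $\cN=4$ vertex algebra of central charge $c$, strongly generated by such multiplets, whose cubic generator has a nonzero two-point function. If $c\notin\{3-3N^2\,|\,N\in\ZZ\}$, then $V$ is a quotient of $\WW_c$, and $V\simeq\WW_c$ when the generators are free. For the remaining $c$, the same holds whenever degrees $2$ and $3$ generate $V$ as a vertex algebra.
\item If one of the multiplets of such a $V$ is absent, then $c=3-3N^2$ for an integer $N$.
\item In $V_N$, the multiplets of degrees $2,\dots,N$ strongly generate a subalgebra, which is a quotient of $\WW_{3-3N^2}$.
\end{itemize}
It is further claimed in \cite{BM} that $V_N$ itself is the simple quotient of $\WW_{3-3N^2}$. That claim contains the conjecture of \cite{BLLPRR}, and we do not prove it.

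Our method comes from the work of Ragoucy, Song and Suh \cite{RSS} on $\cN=2$ classical $W$-algebras, which builds on \cite{HK}. There, a supersymmetry is treated as an odd derivation given by the zero mode of an odd current, and the generators and brackets of a multiplet are recovered from its lowest member. We apply this idea with four odd derivations, chosen so that each of them kills one entry of a given bracket. A single family of Jacobi identities then becomes the equation $Z(y_1,y_2+y_3)=Z(y_1+y_2,y_3)$, which can be solved in all degrees at once. No computer calculation is needed. The use of polarization variables is standard, see \cite{BMR}. The scheme of bounding an algebra from above by a presentation and from below by realizations of finite rank is also used in \cite{Lin,EKR}.

The paper is arranged as follows. Section \ref{sec:forms} collects facts on binary forms. In section \ref{sec:SUSY}, we describe short multiplets and the algebras $V_N$. Section \ref{sec:brackets} determines the brackets generated by a cubic field. The main results are stated in section \ref{sec:main}, and section \ref{sec:open} lists some open questions. The longer proofs are placed in an appendix.

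\section{Binary forms as \texorpdfstring{$\sll(2)$}{sl(2)}-modules}\label{sec:forms}

Let $\CC^2$ have a basis $e_1,e_2$ and the symplectic form with $\pr{e_1,e_2}=1$. The letters $u,v,y,y_i$ denote variables in $\CC^2$, and we abbreviate $\pr{ij}=\pr{y_i,y_j}$, $\pr{ui}=\pr{u,y_i}$ and $\delta=\pr{12}$. Any three vectors satisfy a linear relation, which we use in the two forms
\begin{equation}\label{eq:Schouten}
\delta\,u=\pr{u2}y_1-\pr{u1}y_2,\qquad \pr{23}y_1+\pr{31}y_2+\pr{12}y_3=0 .
\end{equation}

A \emph{form of degree $p$} with values in a vector space $M$ is a homogeneous polynomial $F(y)$ of degree $p$ with coefficients in $M$. We write $D_uF$ for its derivative in the direction $u$. If $F$ is quadratic, $F(u,v)$ is the symmetric bilinear form with $F(y,y)=F(y)$. For a polynomial $f(y_1,\dots,y_s)$, we denote by $f_{(a_1,\dots,a_s)}$ its component of degree $a_i$ in each $y_i$. A nonzero scalar polynomial can be cancelled from an identity between $M$-valued polynomials. Passing to a quotient of $M$, we see that if $\delta f$ has coefficients in a subspace, then so has $f$.

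We state the Clebsch--Gordan decomposition as follows.

\begin{proposition}\label{prop:CG}
A polynomial $f(y_1,y_2)$ of bidegree $(p,q)$ has a unique expression
\begin{equation}\label{eq:CG}
f=\sum_{j=0}^{\min(p,q)}\delta^j\,\varphi_j(y_1+y_2)_{(p-j,\,q-j)},
\end{equation}
where $\varphi_j$ is a form of degree $p+q-2j$. In particular, $f$ is divisible by $\delta$ if and only if $f(y,y)=0$. The Cayley operator $\square=\partial_{y_1^1}\partial_{y_2^2}-\partial_{y_1^2}\partial_{y_2^1}$ kills $f$ if and only if $\varphi_j=0$ for all $j\geq1$.
\end{proposition}

When $p=q$, the exchange of $y_1$ and $y_2$ multiplies the $j$-th summand by $(-1)^j$, and we call $\varphi_p\in M$ the \emph{scalar part} $\operatorname{sc}(f)$. For a linear form $\ell$ and a quadratic form $K$, we have
\begin{equation}\label{eq:scalar}
\operatorname{sc}\big(\delta^2\pr{u1}\ell(y_2)\big)=-\tfrac12\ell(u),\qquad
\operatorname{sc}\big(\delta\pr{u1}\pr{u2}K(y_1,y_2)\big)=-\tfrac16K(u).
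\end{equation}
The first formula follows from \eqref{eq:Schouten} by antisymmetrization. The second follows from $\square^2\delta^2=12$ and $\square^2\big(\pr{u1}\pr{u2}K(y_1,y_2)\big)=-2K(u)$.

\begin{lemma}\label{lem:assoc}
Let $n\geq5$, and let $Z(y_1,y_2)$ be a sum of components $Z_{(a,b)}$ with $a,b\geq2$ and $a+b=n$. Suppose that
\[
\big(Z(y_1,y_2+y_3)-Z(y_1+y_2,y_3)\big)_{(a,1,b)}=0\qquad\text{for } a,b\geq2,\ a+b=n-1.
\]
Then there is a form $\varphi$ of degree $n$ such that $Z_{(a,b)}=\varphi(y_1+y_2)_{(a,b)}$ for all $a,b\geq2$.
\end{lemma}
\begin{proof}
In terms of gradients, the assumption reads
\begin{equation}\label{eq:grad}
\nabla_{y_2}Z_{(a,b+1)}(y_1,y_2)=\nabla_{y_1}Z_{(a+1,b)}(y_1,y_2).
\end{equation}
Taking the curl in $y_1$ gives $\square Z_{(a,b+1)}=0$, and taking the curl in $y_2$ gives $\square Z_{(a+1,b)}=0$. Since $n\geq5$, every component of $Z$ occurs in one of these equations. Hence $Z_{(a,n-a)}=\varphi^a(y_1+y_2)_{(a,n-a)}$ for some forms $\varphi^a$ of degree $n$. Now \eqref{eq:grad} and the uniqueness in Proposition \ref{prop:CG} give $\nabla\varphi^a=\nabla\varphi^{a+1}$, so all the $\varphi^a$ coincide.
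\end{proof}

\section{\texorpdfstring{$\cN=4$}{N=4} supersymmetric vertex algebras}\label{sec:SUSY}

\subsection{Basic notations}
We follow \cite{Kac}, omit the prefix ``super'', and write $[a\la b]=\sum_{n\geq0}\frac{\lambda^n}{n!}a_{(n)}b$. Given a family of elements $a^i$ of a vertex algebra, fix a total order on the pairs $(i,n)$ with $n\geq1$. An \emph{ordered monomial} is a vector $a^{i_1}_{(-n_1)}\cdots a^{i_s}_{(-n_s)}\vac$ in which the pairs are ordered and no odd pair is repeated. The family \emph{strongly} (resp. \emph{freely}) generates the algebra if these vectors span it (resp. form a basis). The word \emph{generates}, used alone, allows all $n$-th products.

\subsection{Short multiplets}
As in \cite[Sections 3.3 and 6]{RSS}, we describe supersymmetry by odd derivations.

\begin{definition}
An \emph{$\cN=4$ SUSY structure} on a Lie conformal algebra $R$ consists of odd derivations $Q^\pm(v)$ of the $\lambda$-bracket, linear in $v\in\CC^2$ and commuting with $\partial$, such that
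\begin{equation}\label{eq:SUSY}
[Q^+(u),Q^-(v)]=\pr{u,v}\partial,\qquad [Q^\pm(u),Q^\pm(v)]=0 .
\end{equation}
An even $R$-valued form $F$ of degree $p\geq2$ is \emph{short} if $Q^\pm(y)F(y)=0$.
\end{definition}

\begin{lemma}\label{lem:multiplet}
For a short form $F$ of degree $p$, there are unique forms $G_F^\pm$ of degree $p-1$ and $S_F$ of degree $p-2$ such that, with
\[
T_F(u;y):=\pr{u,y}S_F(y)-\tfrac1p\,\partial D_uF(y),
\]
the following relations hold:
\begin{gather*}
Q^\pm(v)F(y)=\pr{v,y}G^\pm_F(y),\qquad Q^\pm(v)G_F^\pm(y)=0,\\
Q^\pm(v)G_F^\mp(y)=\pm T_F(v;y),\qquad Q^\pm(v)T_F(u;y)=\pr{u,v}\partial G_F^\pm(y).
\end{gather*}
In particular, $T_F(y;y)=-\partial F(y)$.
\end{lemma}
\begin{proof}
The polynomial $Q^\pm(v)F(y)$ vanishes at $v=y$, which defines $G_F^\pm$. Applying $Q^\pm(y)$ to the first relation gives $Q^\pm(y)G_F^\pm(y)=0$, so $Q^\pm(u)G^\pm_F(y)=\pr{u,y}K(y)$ for some $K$. Then $Q^\pm(u)Q^\pm(v)F=\pr{u,y}\pr{v,y}K$ is both symmetric and antisymmetric in $u,v$, and $K=0$.

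Put $T(u;y)=Q^+(u)G_F^-(y)$. By \eqref{eq:SUSY},
\[
\pr{v,y}T(u;y)+\pr{u,y}Q^-(v)G_F^+(y)=\pr{u,v}\partial F(y).
\]
Setting $u=y$ gives $T(y;y)=-\partial F(y)$, and then \eqref{eq:Schouten} gives $Q^-(v)G_F^+(y)=-T(v;y)$. The polynomial $T(u;y)+\frac1p\partial D_uF(y)$ vanishes at $u=y$, which defines $S_F$. Finally, $Q^\pm(v)T(u;y)$ is antisymmetric in $u,v$. It is therefore a multiple of $\pr{u,v}$, and the factor is found by setting $u=y$.
\end{proof}

The $4p$ coefficients of $F$, $G_F^\pm$ and $S_F$ form the \emph{multiplet} of $F$. Their $\CC[\partial]$-span $M(F)$ is the smallest subspace which contains the coefficients of $F$ and is stable under all $Q^\pm(v)$.

\begin{lemma}\label{lem:brackets}
Let $F$ and $H$ be short forms, and let $X=[F(y_1)\la H(y_2)]$. Then
\begin{align}
\delta\,[F(y_1)\la G_H^\pm(y_2)]&=Q^\pm(y_1)X,\qquad \delta\,[G_F^\pm(y_1)\la H(y_2)]=-Q^\pm(y_2)X,\label{eq:FG}\\
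\delta^2[G_F^+(y_1)\la G_H^-(y_2)]&=-Q^+(y_2)Q^-(y_1)X-\delta(\lambda+\partial)X,\label{eq:GG}\\
\delta^2[F(y_1)\la T_H(u;y_2)]&=\pr{u2}Q^+(y_1)Q^-(y_1)X+\delta\pr{u1}(\lambda+\partial)X.\label{eq:FT}
\end{align}
If $X$ has coefficients in a subspace $M$ stable under all $Q^\pm(v)$, then $[M(F)\la M(H)]\subset M[\lambda]$.
\end{lemma}
\begin{proof}
The derivation $Q^\pm(y_1)$ kills the first entry of $X$, and $Q^\pm(y_2)$ kills the second. This gives \eqref{eq:FG}. Applying $Q^+(y_2)$ to the formula for $[F\la G_H^-]$ gives \eqref{eq:GG}. Applying $Q^+(y_1)$ to the same formula gives
\[
\delta\,[F(y_1)\la T_H(y_1;y_2)]=Q^+(y_1)Q^-(y_1)X.
\]
We also have $[F(y_1)\la T_H(y_2;y_2)]=-(\lambda+\partial)X$, so \eqref{eq:FT} follows from \eqref{eq:Schouten}.

These formulas show that $[F\la M(H)]$ has coefficients in $M$. The space of all $a$ with $[a\la M(H)]\subset M[\lambda]$ is stable under the derivations $Q^\pm(v)$, and hence contains $M(F)$.
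\end{proof}

\subsection{Superconformal structures and an example}

\begin{definition}\label{def:N=4}
An \emph{$\cN=4$ vertex algebra} of central charge $c$ is a vertex algebra $V$ with a conformal vector $L$ of central charge $c$, an even quadratic form $J$ and odd linear forms $G^\pm$. We require that $J$ and $G^\pm$ be $L$-primary of weights $1$ and $\frac32$, and that
\begin{gather*}
[J(u)\la J(v)]=2\pr{u,v}J(u,v)-\tfrac c6\pr{u,v}^2\lambda,\qquad [J(u)\la G^\pm(v)]=\pr{u,v}G^\pm(u),\\
[G^+(u)\la G^-(v)]=\pr{u,v}\big(L+\tfrac c6\lambda^2\big)-(\partial+2\lambda)J(u,v),\qquad [G^\pm(u)\la G^\pm(v)]=0.
\end{gather*}
\end{definition}

These are the relations of the small $\cN=4$ superconformal algebra. The zero modes $Q^\pm(v)=G^\pm(v)_{(0)}$ satisfy \eqref{eq:SUSY}, and $J$ is short, with $G_J^\pm=G^\pm$ and $S_J=L$. The fields $e=J(e_1)$, $f=-J(e_2)$ and $h=-2J(e_1,e_2)$ are $\sll(2)$-currents of level $c/6$. The eigenvalue of $\frac12h_{(0)}$ is called the \emph{charge}. We put
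\[
\Omega=-\tfrac12\big({:}ef{:}+{:}fe{:}+\tfrac12{:}hh{:}\big).
\]

\begin{definition}
A form $F$ of degree $p$ in $V$ is \emph{covariant} if $J(u)_{(0)}F(y)=\pr{u,y}D_uF(y)$. It is \emph{half-BPS} if it is short, covariant and of weight $p/2$. It is \emph{primary} if it is killed by $J(u)_{(n)}$, $G^\pm(u)_{(n)}$ and $L_{(n+1)}$ for all $n\geq1$.
\end{definition}

The coefficients of a nonzero covariant form span an irreducible $\sll(2)$-module with highest weight vector $F(e_1)$. If $F$ is half-BPS, the pairs (weight, spin) of $F$, $G_F^\pm$ and $S_F$ are
\begin{equation}\label{eq:weights}
\big(\tfrac p2,\tfrac p2\big),\qquad\big(\tfrac{p+1}2,\tfrac{p-1}2\big),\qquad\big(\tfrac p2+1,\tfrac p2-1\big).
\end{equation}
For forms $F$ and $H$ of degrees $p$ and $q$, we denote by $F\star H$ the form $\varphi_1$ in the decomposition \eqref{eq:CG} of $F(y_1)_{(0)}H(y_2)$. It has degree $p+q-2$, and it is covariant if $F$ and $H$ are.

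\begin{example}[Super Yang--Mills vertex algebra \cite{BLLPRR}]\label{ex:SYM}\rm
Let $\{t_a\}$ be a basis of $\sll(N)$ which is orthonormal for the trace form. Consider even linear forms $X_a$ and odd fields $\mathsf b_a,\mathsf c_a$ with
\[
[X_a(u)\la X_b(v)]=\delta_{ab}\pr{u,v},\qquad[\mathsf b_a\la\mathsf c_b]=\delta_{ab}.
\]
Put $\psi^+_a=\mathsf b_a$, $\psi^-_a=-\partial\mathsf c_a$ and $X(y)=\sum_aX_a(y)t_a$. The fields
\[
J(y)=\tfrac12\Tr X(y)^2,\qquad G^\pm(y)=\sum_a\psi_a^\pm X_a(y),\qquad L=L^X+L^\psi
\]
satisfy Definition \ref{def:N=4} with $c=3-3N^2$. Here $L^X$ is the conformal vector of the bosons for which they have weight $\frac12$, and $L^\psi=\sum_a{:}\psi_a^+\psi_a^-{:}$.

The adjoint action on the bosons is generated by currents $\mu_a$ of level $-2N$, equal to $\Tr t_a[X(e_1),X(e_2)]$ up to a common sign. At this level the BRST operator $d$, the zero mode of $\sum_a\mathsf c_a\mu_a$ plus the usual cubic ghost term, has square zero. It preserves the algebra of $SL(N)$-invariants built from $X$ and $\psi^\pm$, and $V_N$ is the cohomology of this algebra. The fields $J,G^\pm,L$ are closed, so $V_N$ is an $\cN=4$ vertex algebra. Its weights are nonnegative, and its weight zero space is $\CC\vac$.

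The forms $P_p(y)=\Tr X(y)^p$ are closed as well. They are half-BPS, since $Q^\pm(v)X_a(y)=\pr{v,y}\psi_a^\pm$. Each contraction between $P_3(y_1)$ and $P_p(y_2)$ gives a factor $\delta$, so only single contractions contribute to $P_3\star P_p$. Dividing by $\delta$ and setting $y_1=y_2$, we get
\begin{equation}\label{eq:recursion}
P_3\star P_p=\frac6{p+1}\Big(P_{p+1}-\frac1N\,{:}P_2P_{p-1}{:}\Big),\qquad p\geq3.
\end{equation}
\end{example}

\section{\texorpdfstring{$\lambda$}{Lambda}-brackets generated by a cubic field}\label{sec:brackets}

\subsection{Closure of the short multiplets}
The next theorem is the central step of the paper. It uses only the derivations \eqref{eq:SUSY}.

\begin{theorem}\label{thm:closure}
Let $R$ be a Lie conformal algebra with an $\cN=4$ SUSY structure. Suppose that $W_3$ and $W_4$ are short forms of degrees $3$ and $4$ such that
\begin{equation}\label{eq:flat}
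[W_p(y_1)\la W_q(y_2)]=\delta\,W_{p+q-2}(y_1+y_2)_{(p-1,\,q-1)}
\end{equation}
holds for $p=q=3$. Then there are short forms $W_p$ of degree $p$, for $p\geq5$, such that \eqref{eq:flat} holds for all $p,q\geq3$. The Lie conformal subalgebra generated by $M(W_3)$ is $\sum_{p\geq3}M(W_p)$.
\end{theorem}
\begin{proof}
We write $G_p^\pm$ and $T_p$ for $G^\pm_{W_p}$ and $T_{W_p}$. Let $n\geq7$, and assume that short forms $W_3,\dots,W_{n-3}$ satisfy \eqref{eq:flat} whenever $p+q<n$. For such $p,q$ and $s=p+q-2$, Lemmas \ref{lem:multiplet} and \ref{lem:brackets} give
\begin{align}
[W_p(y_1)\la G_q^\pm(y_2)]&=\big(\delta\,G^\pm_s(y_1+y_2)\big)_{(p,q-1)},\label{eq:flatG}\\
[W_p(y_1)\la T_q(u;y_2)]&=\big(T_s(\delta u-\pr{u1}y_1;\,y_1+y_2)+\lambda\pr{u1}W_s(y_1+y_2)\big)_{(p,q-1)}.\label{eq:flatT}
\end{align}
Indeed, \eqref{eq:FT} yields the component of $\pr{u2}T_s(y_1;y_1+y_2)+\pr{u1}(\lambda+\partial)W_s(y_1+y_2)$, and we rewrite it using $\partial W_s(y)=-T_s(y;y)$ and \eqref{eq:Schouten}.

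\smallskip
\emph{Step 1: the unknown brackets.} Summing over $p,q\geq3$ with $p+q=n$, put
\[
X(\lambda;y_1,y_2)=\sum[W_p(y_1)\la W_q(y_2)],\qquad Y(\lambda;u;y_1,y_2)=\sum[W_p(y_1)\la T_q(u;y_2)].
\]
If $X=0$, we take $W_{n-2}=0$. Otherwise, let $X_m\lambda^m$ be the leading term of $X$ in $\lambda$. By \eqref{eq:FT}, $Y$ has degree at most $m+1$ in $\lambda$, and its coefficient $Y_{m+1}$ satisfies $\delta Y_{m+1}=\pr{u1}X_m$. Thus each bihomogeneous component of $X_m$ vanishes at $y_1=y_2$, and
\[
X_m=\delta Z(y_1,y_2),\qquad Y_{m+1}=\pr{u1}Z(y_1,y_2)
\]
for a polynomial $Z\neq0$. Its components have bidegrees $(a,b)$ with $a,b\geq2$ and $a+b=n-2$.

\smallskip
\emph{Step 2: one Jacobi identity.} Let $p,r\geq3$ and $p+r=n-1$. Consider the Jacobi identity for $W_p(y_1)$, $W_3(y_2)$ and $T_r(u;y_3)$. Its three inner brackets are given by \eqref{eq:flat} and \eqref{eq:flatT}. It says that the component of degree $(p,3,r-1)$ of the following expression vanishes:
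\begin{align*}
&Y\big(\lambda;\pr{23}u-\pr{u2}y_2;\,y_1,y_2+y_3\big)+\mu\pr{u2}X(\lambda;y_1,y_2+y_3)\\
&\quad-Y\big(\mu;\pr{13}u-\pr{u1}y_1;\,y_2,y_1+y_3\big)-\lambda\pr{u1}X(\mu;y_2,y_1+y_3)\\
&\quad-\pr{12}Y(\lambda+\mu;u;\,y_1+y_2,y_3).
\end{align*}
The coefficient of $\lambda^{m+1}\mu^0$ in this expression is $\pr{u1}A+\pr{u2}\pr{12}B$, where
\begin{align*}
A&=\pr{23}Z(y_1,y_2+y_3)-\pr{12}Z(y_1+y_2,y_3)-\delta_{m,0}\,X_m(y_2,y_1+y_3),\\
B&=Z(y_1,y_2+y_3)-Z(y_1+y_2,y_3).
\end{align*}
Hence $\pr{u1}A_{(p-1,3,r-1)}+\pr{u2}\pr{12}B_{(p-1,1,r-1)}=0$. Setting $u=y_1$, we find that the component of $B$ vanishes, and then so does that of $A$. Since $n-2\geq5$, Lemma \ref{lem:assoc} gives a form $\varphi\neq0$ of degree $n-2$ with $Z_{(a,b)}=\varphi(y_1+y_2)_{(a,b)}$ for $a,b\geq2$.

Put $\sigma=y_1+y_2+y_3$. If $m\geq1$, the vanishing of the component of $A$ reads
\[
\pr{23}\,\varphi(\sigma)_{(p-1,2,r-2)}=\pr{12}\,\varphi(\sigma)_{(p-2,2,r-1)}.
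\]
Set $y_2=y_1$, cancel $\pr{13}$, and then set $y_3=y_1$. This gives $\varphi=0$, a contradiction. Therefore $m=0$, and \eqref{eq:flat} holds for $p+q=n$ with $W_{n-2}=\varphi$.

\smallskip
\emph{Step 3: the new form is short.} For $p+q=n$, formula \eqref{eq:FG} gives
\[
[W_p(y_1)\la G_q^\pm(y_2)]=\big(Q^\pm(y_1)\varphi(y_1+y_2)\big)_{(p,q-1)}.
\]
With $p,r$ as in Step 2, we use this and \eqref{eq:flatG} in the Jacobi identity for $W_p(y_1)$, $W_3(y_2)$ and $G_r^\pm(y_3)$. It says that the component of degree $(p,3,r-1)$ of
\[
Q^\pm\big(\pr{23}y_1-\pr{13}y_2-\pr{12}(y_1+y_2)\big)\varphi(\sigma)=-\pr{12}\,Q^\pm(\sigma)\varphi(\sigma)
\]
vanishes, where the equality is \eqref{eq:Schouten}. Cancelling $\pr{12}$ and setting $y_1=y_2=y_3=y$, we get $Q^\pm(y)\varphi(y)=0$. This completes the induction.

By Lemma \ref{lem:brackets}, $\sum_pM(W_p)$ is a subalgebra. Conversely, the subalgebra generated by $M(W_3)$ is stable under the $Q^\pm(v)$ and contains the coefficients of every $W_p$.
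\end{proof}

\begin{remark}\rm
Formula \eqref{eq:flat} is the Poisson bracket of polynomials on the plane, written for the generating function $\exp\pr{y,\cdot}$. Without supersymmetry, the case $p=q=3$ does not imply the others. The Lie algebra generated by cubics with this relation alone has extra components of spins $\frac12$ and $\frac72$ in the next degree. See \cite{EKR} for a presentation in that setting.
\end{remark}

\subsection{The bracket of a cubic field with itself}
In a vertex algebra, the relation \eqref{eq:flat} for $p=q=3$ may receive corrections from the $\cN=4$ fields. For a constant $\gamma$, consider the relation
\begin{equation}\label{eq:main}
\begin{aligned}
{}[W_3(y_1)\la W_3(y_2)]={}&\delta\,W_4(y_1+y_2)_{(2,2)}+\gamma\,(c+9)\,\delta^2\Big(\lambda+\frac\partial2\Big)J(y_1,y_2)\\
&+\gamma\,\delta^3\Big(4\Omega+\frac{3-c}6L-\frac{c(c+9)}{36}\lambda^2\Big),\qquad W_4:=W_3\star W_3 .
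\end{aligned}
\end{equation}

\begin{proposition}\label{prop:33}
Let $W_3\neq0$ be a primary half-BPS form of degree $3$ in an $\cN=4$ vertex algebra, and put $f_n=W_3(y_1)_{(n)}W_3(y_2)$. Assume that $f_n=0$ for $n\geq3$, that $f_2$ has coefficients in $\CC\vac$, that $f_1$ has coefficients in the span of $e,f,h$, and that $\operatorname{sc}(f_0)\in\CC\Omega+\CC L$. Then \eqref{eq:main} holds for some $\gamma\in\CC$.
\end{proposition}

\begin{proposition}\label{prop:SYM}
Let $N\geq3$. In $V_N$, the form $W_3=P_3$ is primary and satisfies \eqref{eq:main} with $\gamma=-6/N$, and $W_4$ is short.
\end{proposition}

Both propositions are proved in section \ref{app:33}.

\section{The universal \texorpdfstring{$\cN=4$ $W_\infty$}{N=4 W-infinity}-algebra}\label{sec:main}

\subsection{Existence}
We now regard $c$ and $\gamma$ as variables.

\begin{definition}\label{def:W}
Let $\WW$ be the vertex algebra over $\CC[c,\gamma]$ generated by $L$ and the coefficients of $J$, $G^\pm$ and an even cubic form $W_3$, with the following relations:
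\begin{enumerate}
\item $L,J,G^\pm$ have the $\lambda$-brackets of Definition \ref{def:N=4};
\item $L_{(0)}W_3=\partial W_3$, and $W_3$ is half-BPS and primary;
\item relation \eqref{eq:main} holds, and $W_4=W_3\star W_3$ is short.
\end{enumerate}
We put $W_2=J$, and $W_{p+1}=W_3\star W_p$ for $p\geq3$.
\end{definition}

The relations bound the order of locality of any two generators, so $\WW$ exists as a quotient of a free vertex algebra \cite{Roi}. Denote by $\WW_{c,\gamma}$ its specialization at $(c,\gamma)\in\CC^2$, and put $\WW_c=\WW_{c,1}$. Multiplying $W_3$ by $s$ multiplies $\gamma$ by $s^2$. Hence $\WW_{c,\gamma}\simeq\WW_c$ for all $\gamma\neq0$.

\begin{theorem}\label{thm:existence}
The forms $W_p$, $p\geq2$, are half-BPS, and their multiplets freely generate $\WW$ over $\CC[c,\gamma]$. In particular, they freely generate $\WW_c$ for every $c\in\CC$. The algebra $\WW_c$ is simple for all $c$ outside a countable set.
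\end{theorem}
\begin{proof}
The proof occupies section \ref{app:existence}.
\end{proof}

\subsection{Uniqueness}

\begin{theorem}\label{thm:uniqueness}
Let $V$ be an $\cN=4$ vertex algebra of central charge $c$, strongly generated by the multiplets of half-BPS forms $F_2=J,F_3,F_4,\dots$, where $F_p$ has degree $p$ and may be zero for $p\geq4$. Assume that $F_3(y_1)_{(2)}F_3(y_2)\neq0$. Then the following statements hold.
\begin{enumerate}
\item There is a homomorphism $\pi:\WW_c\to V$ of $\cN=4$ vertex algebras which sends $W_3$ to a nonzero multiple of $F_3$.
\item Suppose that $c\notin\{3-3N^2\,|\,N\in\ZZ\}$, or that the multiplets of $F_2$ and $F_3$ generate $V$. Then $\pi$ is surjective. If moreover the multiplets of the $F_p$ freely generate $V$, then $\pi$ is an isomorphism.
\item If $F_p=0$ for some $p$, then $c=3-3N^2$ for an integer $0\leq N<p$.
\end{enumerate}
\end{theorem}
\begin{proof}
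The proof occupies section \ref{app:uniqueness}.
\end{proof}

\begin{corollary}\label{cor:SYM}
For $N\geq3$, the multiplets of $P_2,\dots,P_N$ strongly generate a vertex subalgebra $A_N$ of $V_N$, and $A_N$ is a quotient of $\WW_{3-3N^2}$. Consequently, the simple quotient of $\WW_{3-3N^2}$ is strongly generated by half-BPS multiplets of degrees $2,\dots,N$.
\end{corollary}
\begin{proof}
Let $A_N$ be the image of the homomorphism $\WW_{3-3N^2}\to V_N$ given by Proposition \ref{prop:SYM}. It contains all $P_p$ by \eqref{eq:recursion}. The image of $W_p(e_1)$ has weight equal to its charge. It is therefore an invariant polynomial in the matrix $X(e_1)$, that is, a polynomial in $P_2(e_1),\dots,P_N(e_1)$. Applying the derivations $J(u)_{(0)}$ and $Q^\pm(v)$, we write the image of the multiplet of $W_p$ as normally ordered polynomials in the multiplets of $P_2,\dots,P_N$ and their derivatives. The assertion now follows from Theorem \ref{thm:existence} by induction on the weight.
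\end{proof}

\section{Open questions}\label{sec:open}

By Corollary \ref{cor:SYM}, the conjecture of \cite{BLLPRR} on the strong generators of $V_N$ is equivalent to the equality $A_N=V_N$. It would thus suffice to show that $\Tr X^3$ and the $\cN=4$ fields generate $V_N$ as a vertex algebra. Definition \ref{def:W} also suggests a way to compare $V_N$ with the algebras of \cite{BMR,AKM}, since it reduces the construction of a homomorphism from $\WW_c$ to a computation in low weights.

We have not determined the values of $c$ at which $\WW_c$ fails to be simple. Lemma \ref{lem:Gram} suggests that they all have the form $3-3N^2$.

For orthogonal and symplectic gauge algebras, one expects a universal algebra with multiplets of even degrees only. Step 2 of the proof of Theorem \ref{thm:closure} would then have to be carried out with a quartic form in the middle position.

\appendix
\section{Proofs of the main statements}

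\subsection{Proof of Propositions \ref{prop:33} and \ref{prop:SYM}}\label{app:33}

\subsubsection{Proof of Proposition \ref{prop:33}}
By covariance, $f_2=\alpha\delta^3$ and $f_1=\beta\delta^2J(y_1,y_2)$ for some $\alpha,\beta\in\CC$. By skewsymmetry, $f_0-\frac12\partial f_1$ is antisymmetric in $y_1,y_2$. Hence
\[
f_0=\delta\,W_4(y_1+y_2)_{(2,2)}+\tfrac12\partial f_1+\delta^3\,\Xi,\qquad \Xi=4\gamma\,\Omega+\eta L,
\]
for some $\gamma,\eta\in\CC$. Since $W_3$ is primary, the commutator formula gives
\[
x_{(1)}f_n=\big(x_{(0)}W_3(y_1)\big)_{(n+1)}W_3(y_2)\qquad\text{for }x=J(u),\ G^+(u).
\]
For $x=J(u)$ and $n=1$, this is $-\frac c6\beta\delta^2\pr{u1}\pr{u2}=3\alpha\delta^2\pr{u1}\pr{u2}$, so $\alpha=-c\beta/18$. For $n=0$, using \eqref{eq:FG} in the second line, we get
\begin{align*}
J(u)_{(1)}f_0&=\beta\pr{u1}\big(2\delta\pr{u2}J(y_1,y_2)+\delta^2J(u,y_2)\big),\\
G^+(u)_{(1)}f_0&=-\pr{u1}\,\delta^{-1}Q^+(y_2)f_1=\tfrac\beta2\,\delta^2\pr{u1}G^+(y_2).
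\end{align*}
Taking scalar parts by \eqref{eq:scalar}, we obtain $J(u)_{(1)}\Xi=-\frac56\beta J(u)$ and $G^+(u)_{(1)}\Xi=-\frac14\beta G^+(u)$. On the other hand, skewsymmetry and the Sugawara formulas give
\[
J_{(1)}L=J,\qquad G^+_{(1)}L=\tfrac32G^+,\qquad J_{(1)}\Omega=-\big(\tfrac c6+2\big)J,\qquad G^+_{(1)}\Omega=-\tfrac34G^+.
\]
Here $J\neq0$ because it acts nontrivially on $W_3$, and then $G^+\neq0$ because $G^+(u)_{(1)}G^-(v)=-2J(u,v)$. Therefore
\[
\eta-4\gamma\big(\tfrac c6+2\big)=-\tfrac56\beta,\qquad\tfrac32\eta-3\gamma=-\tfrac14\beta.
\]
The solution is $\beta=(c+9)\gamma$ and $\eta=(3-c)\gamma/6$. Hence $\alpha=-c(c+9)\gamma/18$, and we get \eqref{eq:main}. \qed

\subsubsection{Proof of Proposition \ref{prop:SYM}}
The complex defining $V_N$ has no vectors of weight $\frac12$, and its weight $1$ space is spanned by $e,f,h$. So $P_3$ is primary, and the assumptions of Proposition \ref{prop:33} on $f_n$ hold for $n\geq1$. The form $W_4$ is short by \eqref{eq:recursion}. Wick's theorem gives
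\begin{equation}\label{eq:norm3}
f_2=\frac{3(N^2-1)(N^2-4)}N\,\delta^3\neq0.
\end{equation}
It also shows that $f_0$ is a linear combination of the Wick products
\[
\delta\Tr X(y_1)^2X(y_2)^2,\qquad\delta\Tr X(y_1)^2\,\Tr X(y_2)^2,\qquad\delta^2\Tr\partial X(y_1)X(y_2).
\]
The scalar part of the last one is a multiple of $L^X$. The scalar part of the first is a multiple of the Wick product $\Tr[X(e_1),X(e_2)]^2$, which differs from $\sum_a{:}\mu_a\mu_a{:}$ by a multiple of $L^X$. In the same way, the scalar part of the second lies in $\CC\Omega+\CC L^X$. We now use the standard identity
\[
d\Big(\sum_a\mathsf b_a\mu_a\Big)=\sum_a{:}\mu_a\mu_a{:}-2NL^\psi
\]
and $L^\psi=L-L^X$. They show that $\operatorname{sc}(f_0)$ is the sum of an exact element, an element of $\CC\Omega+\CC L$, and a term $\varepsilon L^X$. The elements $\operatorname{sc}(f_0)$, $\Omega$ and $L$ are closed, whereas $dL^X=\sum_a\mu_a\partial\mathsf c_a\neq0$. Hence $\varepsilon=0$, and Proposition \ref{prop:33} applies in $V_N$. Comparing \eqref{eq:norm3} with $\alpha=-c(c+9)\gamma/18$ gives $\gamma=-6/N$. \qed

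\subsection{Proof of Theorem \ref{thm:existence}}\label{app:existence}

\begin{lemma}\label{lem:span}
The forms $W_p$ are half-BPS, and their multiplets strongly generate $\WW$ over $\CC[c,\gamma]$.
\end{lemma}
\begin{proof}
Let $\mathcal F_k$ be the $\CC[c,\gamma]$-span of the vectors $a^1_{(n_1)}\cdots a^s_{(n_s)}\vac$, $n_i\in\ZZ$, where at most $k$ of the $a^i$ lie in $M(W_3)$ and the others lie in $M(J)$. This is an exhaustive filtration with $(\mathcal F_k)_{(n)}\mathcal F_l\subset\mathcal F_{k+l}$, so $\gr\WW$ is an $\cN=4$ vertex algebra. For $p\geq3$, let $\overline W_p$ be the class of $W_p$ in $\mathcal F_{p-2}/\mathcal F_{p-3}$.

The terms of \eqref{eq:main} that contain $\gamma$ lie in $\mathcal F_0$. Hence $\overline W_3$ and $\overline W_4$ satisfy the assumptions of Theorem \ref{thm:closure}. The forms given by that theorem are the $\overline W_p$, because \eqref{eq:flat} implies the recursion $W_{p+1}=W_3\star W_p$. Thus $R_+=\sum_{p\geq3}M(\overline W_p)$ is the Lie conformal algebra generated by $M(\overline W_3)$.

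The operators $x_{(n)}$ with $x\in M(J)$ and $n\geq0$ span a Lie superalgebra. Its part which raises the weight is spanned by $\partial$ and the $Q^\pm(v)$, and the remaining part preserves the span of the coefficients of $W_3$. By the PBW theorem, these operators preserve $M(W_3)$. By the Jacobi identity, they preserve $R_+$. So $\CC[c]\vac+M(J)+R_+$ is a Lie conformal subalgebra which generates $\gr\WW$. By the PBW theorem again, $\gr\WW$ is spanned by the ordered monomials in the multiplets of $J$ and the $\overline W_p$. By induction on $k$, any lifts of these multiplets strongly generate $\WW$.

Choose lifts which are homogeneous for the weight, the charge and the parity. By \eqref{eq:weights}, every odd ordered monomial has weight greater than its charge. The vector $Q^\pm(e_1)W_p(e_1)$ is odd and has weight equal to its charge, so it is zero. By covariance, $W_p$ is short, and hence half-BPS. Its own multiplet is then one possible choice of lifts.
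\end{proof}

To see that there are no relations among the ordered monomials, we use large $N$ factorization, in the manner of 't Hooft \cite{tH}. Let $A_N$ be the subalgebra of $V_N$ generated by $M(J)$ and $P_3$. It contains the multiplets of all $P_p$ by \eqref{eq:recursion}. Let $\epsilon:V_N\to\CC$ be the projection onto $\CC\vac$.

\begin{lemma}\label{lem:largeN}
Fix a weight $\Delta$. For all large $N$, the ordered monomials of weight $\Delta$ in the multiplets of $P_p$, $p\geq2$, are linearly independent in $V_N$. More precisely, no nontrivial combination $w$ of them satisfies $\epsilon(a^1_{(n_1)}\cdots a^s_{(n_s)}w)=0$ for all $s\geq0$, $a^i\in A_N$ and $n_i\in\ZZ$.
\end{lemma}
\begin{proof}
Consider the multiplet of $F=N^{-p/2}P_p$. Each of its members is $N^{-p/2}$ times a linear combination, independent of $N$, of traces of words of length $p$ in the matrices $X(e_i)$, $\partial X(e_i)$ and $\psi^\pm$. The correlation functions of these fields are computed by Wick's theorem, without self-contractions. With our normalization, a contraction of two matrix entries contributes
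\[
N^{-1}\delta^i_l\delta^k_j-N^{-2}\delta^i_j\delta^k_l,
\]
multiplied by a function independent of $N$.

Take a connected diagram with $s$ vertices, in which $E$ edges carry the first term and $D$ edges carry the second. Deleting the latter leaves a ribbon graph with $C\leq D+1$ components and, say, $B$ boundary circles. Since $s-E+B\leq2C$, the power of $N$ is
\[
B-E-2D\leq2C-2D-s\leq2-s.
\]
So, as $N\to\infty$, every correlation function tends to the signed sum over pairings of products of the limiting two-point functions.

Multiplets of different degrees have zero two-point functions. Inside one multiplet, $\sll(2)$-invariance and the ghost number leave only the pairs $(F,F)$, $(G_F^\pm,G_F^\mp)$ and $(S_F,S_F)$. Write
\[
\epsilon[F(y_1)\la F(y_2)]=\alpha\,\delta^p\lambda^{p-1}.
\]
For $s=2$ and $p\geq2$, the power $N^0$ is reached only by the $p$ planar diagrams with $D=0$. Thus $\alpha\to p/(p-1)!\neq0$. The functional $\epsilon$ kills the images of $Q^\pm(v)$ and $\partial$, so \eqref{eq:GG} gives
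\[
\epsilon[G_F^+(y_1)\la G_F^-(y_2)]=-\alpha\,\delta^{p-1}\lambda^p.
\]
Moreover, $[T_F(u;y_1)\la T_F(u;y_2)]=Q^+(u)[G_F^-(y_1)\la T_F(u;y_2)]$ is killed by $\epsilon$. Substituting the definition of $T_F$, we find
\[
\epsilon[S_F(y_1)\la S_F(y_2)]=-\tfrac{p-1}p\,\alpha\,\delta^{p-2}\lambda^{p+1}.
\]

All three pairings are therefore nondegenerate in the limit. Hence the limiting correlation functions are those of the Fock module of a Heisenberg superalgebra, in which the creation operators $a_{(-n)}$, $n\geq1$, are nondegenerately paired with annihilation operators. In this module, the matrix pairing the ordered monomials of weight $\Delta$ with the dual products of annihilation operators is invertible. The corresponding finite matrix for $V_N$ converges to it, and so is invertible for large $N$.
\end{proof}

We can now finish the proof of the theorem. Let $m_1,\dots,m_t$ be the ordered monomials of weight $\Delta$ in the multiplets of the $W_p$. By Proposition \ref{prop:SYM} and a rescaling of $P_3$, there is a surjection $\WW_{3-3N^2,\gamma}\to A_N$ for every $N\geq3$ and $\gamma\neq0$. By Lemma \ref{lem:span}, the images of the $m_i$ span the weight $\Delta$ space of $A_N$. For large $N$, this space has dimension at least $t$ by Lemma \ref{lem:largeN}, so the images form a basis. Thus, if $\sum_ir_i(c,\gamma)m_i=0$ in $\WW$, each polynomial $r_i$ vanishes on a Zariski dense subset of $\CC^2$, and is zero. This proves that the generators are free.

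For large $N$, Lemma \ref{lem:largeN} also provides $t$ functionals which form a basis of the dual of the weight $\Delta$ space of $A_N$. Lift the elements $a^i$ that define them to $\WW/(\gamma-1)\WW$. The values of the lifted functionals on the $m_i$ form a matrix over $\CC[c]$, whose determinant is nonzero at $c=3-3N^2$. A proper ideal of $\WW_c$ is graded and has no vector of weight zero, so it is killed by these functionals. Hence it has no vector of weight $\Delta$ unless $c$ is a root of this determinant. Letting $\Delta$ vary gives the last assertion. \qed

\subsection{Proof of Theorem \ref{thm:uniqueness}}\label{app:uniqueness}

For $V$ as in the theorem, let $B_n(V)$ be the space of vectors whose weight and charge both equal $n/2$. By \eqref{eq:weights}, it is spanned by the normally ordered products $F_{\nu_1}(e_1)\cdots F_{\nu_s}(e_1)$, where $\nu$ runs over the set $\mathcal P_n$ of partitions of $n$ into parts of size at least $2$. In particular, $B_n(V)$ is even. By Theorem \ref{thm:existence}, $\dim B_n(\WW_c)=|\mathcal P_n|$.

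\begin{lemma}\label{lem:Gram}
Let $c=3-3N^2$, where $N\in\CC$ is not an integer of absolute value less than $n$. Then every proper ideal of $\WW_c$ intersects $B_n(\WW_c)$ trivially.
\end{lemma}
\begin{proof}
First regard $N$ as a variable, and extend the scalars of $\WW$ to $\CC[N^{\pm1}]$ by $c=3-3N^2$ and $\gamma=-6/N$. Define forms $P_p$ in this algebra by $P_2=2J$, $P_3=W_3$ and \eqref{eq:recursion}. For $\nu\in\mathcal P_n$, let $P_\nu$ be the normally ordered product of the $P_{\nu_i}$, and consider the matrix
\[
\Gamma_n=\big(P_\nu(e_1)_{(n-1)}P_{\nu'}(e_2)\big)_{\nu,\nu'\in\mathcal P_n}
\]
with entries in $\CC[N^{\pm1}]$. If $\Gamma_n$ is invertible at a given value of $N$, then the $P_\nu(e_1)$ form a basis of $B_n$, and every nonzero vector of $B_n$ generates an ideal containing $\vac$. It is therefore enough to locate the zeros of $\det\Gamma_n$.

For integers $N\geq3$, Proposition \ref{prop:SYM} identifies $\Gamma_n$ with the matrix of complete Wick contractions between products of traces of powers of two traceless matrices. Let $\widetilde\Gamma_n$ be the analogous matrix for $\mathfrak{gl}(N)$, indexed by all partitions of $n$. Write a general matrix as $\widetilde X=X+(\tau/N)\,\mathrm{Id}$, where $X$ is traceless. The trace $\tau$ has no contraction with traceless matrices, and the contraction of the two traces is $N$. We have
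\[
\Tr\widetilde X=\tau,\qquad\Tr\widetilde X^p=\sum_{j=0}^p\binom pj\Big(\frac\tau N\Big)^j\Tr X^{p-j}.
\]
This is a unitriangular change of basis over $\CC[N^{\pm1}]$, and it transforms $\widetilde\Gamma_n$ into $\bigoplus_jj!\,N^j\,\Gamma_{n-j}$.

On the other hand, in the basis of Schur functions $\widetilde\Gamma_n$ is diagonal, and the entry for a partition $\kappa$ is $\prod_{(i,j)\in\kappa}(N+j-i)$, see \cite{CJR}. The two resulting expressions for $\det\widetilde\Gamma_n$ agree for all large integers $N$, and hence as Laurent polynomials. So $\det\Gamma_n$ divides, in $\CC[N^{\pm1}]$, a product of factors $N+k$ with $k\in\ZZ$ and $|k|<n$.
\end{proof}

\subsubsection{Proof of (1)}
By \eqref{eq:weights}, $V$ has no vectors of negative weight or of weight $\frac12$. Its weight zero space is $\CC\vac$, and its weight $1$ space is spanned by $e,f,h$. Comparing weights and parities, we see that $F_3$ is primary.

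The even vectors of weight $2$ are spanned by $L$, the coefficients of $\partial J$ and $F_4$, and products of two currents. The $\sll(2)$-invariants among them lie in $\CC\Omega+\CC L$. Thus Proposition \ref{prop:33} applies to $F_3$, and $\gamma\neq0$ by the assumption on $F_3(y_1)_{(2)}F_3(y_2)$. After rescaling $F_3$, we may assume that $\gamma=1$.

Finally, $Q^\pm(e_1)(F_3\star F_3)(e_1)$ is an odd vector of $B_5(V)$, so it is zero. By covariance, $F_3\star F_3$ is short. All the relations of Definition \ref{def:W} now hold in $V$, and we obtain $\pi$.

\subsubsection{Proof of (2)}
If the multiplets of $F_2$ and $F_3$ generate $V$, then $\pi$ is surjective. Suppose instead that $c\notin\{3-3N^2\,|\,N\in\ZZ\}$. By Lemma \ref{lem:Gram}, $\pi$ is injective on each $B_p(\WW_c)$. Since $\dim B_p(V)\leq|\mathcal P_p|$, the image of $\pi$ contains $F_p(e_1)$. The image is stable under $J(u)_{(0)}$ and $Q^\pm(v)$, so it contains the multiplet of $F_p$. Hence $\pi$ is again surjective.

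If the multiplets of the $F_p$ freely generate $V$, then the weight spaces of $V$ and $\WW_c$ have the same finite dimensions. So $\pi$ is an isomorphism.

\subsubsection{Proof of (3)}
If $F_p=0$, then $\dim B_p(V)<|\mathcal P_p|$, so the proper ideal $\ker\pi$ meets $B_p(\WW_c)$ nontrivially. The assertion follows from Lemma \ref{lem:Gram}. \qed

\end{document}
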